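\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\Bo}{\mathrm{Bohr}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{An Elementary Extractor for Additive Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bhowmick, Gabizon, L\^e and Zuckerman that additive sources in $\Z_p$ of any constant entropy rate have explicit deterministic extractors. The original proof relies on Linnik's theorem and on an exponential sum estimate of Bourgain. Ours uses nothing deeper than Fourier inversion and the Cauchy--Schwarz inequality.

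The extractor outputs the leading bits of $(x^k \bmod p)/p$ for a constant $k$. To analyze it, we perturb the source by a random walk with a Poisson number of steps. Such walks satisfy a correlation inequality that is preserved by both addition and multiplication. The proof also shows that the small doubling hypothesis can be dropped, and it improves the error bound.
\end{abstract}

\section{Introduction}
A deterministic extractor turns one sample from a defective random source into nearly uniform bits, with no seed. Entropy alone does not make this possible, so one asks how little structure is enough. Bhowmick, Gabizon, L\^e and Zuckerman \cite{BGLZ} showed that a weak kind of additive structure suffices. Their argument is a reduction to deep results in number theory. The purpose of this paper is to prove their main theorem from first principles.

\begin{define}
Let $\mathcal X$ be a family of random variables (sources) on $\Z_p$. A map $\ext:\Z_p\to\{0,1\}^m$ is an \emph{$\eps$-extractor} for $\mathcal X$ if $\Delta(\ext(X),U_m)\le\eps$ for all $X\in\mathcal X$, where $\Delta$ is statistical distance and $U_m$ is uniform on $\{0,1\}^m$.
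\end{define}

We identify a nonempty set $X\subseteq\Z_p$ with a uniformly random element of it. It has \emph{entropy rate} (at least) $\delta$ if $|X|\ge p^\delta$.

\subsection{Defining additive sources}
The translations that nearly preserve a set $X$ form its \emph{symmetry set}
\[
\Sym_{1-\alpha}(X)=\{a\in\Z_p:\ |X\cap(X+a)|\ge(1-\alpha)|X|\}.
\]

\begin{define}[\cite{BGLZ}]
An \emph{$(\alpha,\beta,\tau)$-additive source} is a set $X$ with $|\Sym_{1-\alpha}(X)|\ge|X|^\beta$ and $|X+X|\le|X|^{1+\tau}$.
\end{define}

The main examples are generalized arithmetic progressions (GAPs) and Bohr sets.

\subsection{Related work}
The extractor of \cite{BGLZ} first maps $x$ to $g^x\in\Z_q$, where $q\equiv1\pmod p$ is a prime supplied by Linnik's theorem and $g$ has order $p$. Its analysis quotes a moment estimate of Bourgain \cite{Bou05} for sets with small product set. That estimate rests in turn on the sum-product theorem and the Balog--Szemer\'edi--Gowers theorem.

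Closest to our construction is the work of Kerr and Macourt \cite[Theorem 1.4]{KM}, who bound polynomial exponential sums over small GAPs of bounded dimension by reducing to Bourgain's multilinear estimate \cite{Bou09}. We also reduce to a multilinear sum, and one could finish by quoting \cite{Bou09}. Multilinear estimates can alternatively be derived from incidence theorems \cite{Shk}, and the sharp point-line incidence bound in $\F_p^2$ now has short proofs by the polynomial method \cite{Lew,MX,Two}. We need none of these results, because we choose the distributions in the multilinear sum so that it can be bounded directly.

Our perturbed source is a sumset source in the sense of Chattopadhyay and Li \cite{CL16}; see also \cite{CL22}. Low-error sumset extractors over $\F_2^n$ were recently obtained by Li \cite{Li} and by Doron and Goodman \cite{DG}, through approximate duality.

Two ideas in our analysis are borrowed. The first is inequality \eqref{eq:tame} below. Regev and Stephens-Davidowitz \cite{RS} proved it for Gaussians on lattices and deduced that cosines are positively correlated, and Price \cite{Pri} applied their work to continuous-time walks on abelian groups. Positive correlation of a similar kind appears in Ginibre's inequalities \cite{Gin} and in Lovett's proof that analytic rank is subadditive \cite{Lov}. The second idea is to step from an element of a ratio set to its successor. We take it from Glibichuk and Konyagin \cite{GK}, who build on \cite{BKT} and \cite[Section 2.8]{TV}; see also the exposition in \cite{Gre}. We prove what we use of both.

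\subsection{Our results}
We give a new proof of the following theorem.

\begin{THM}[{\cite[Theorem 1]{BGLZ}}]\label{THM:bglz}
Given $\delta,\beta>0$, one can choose $\tau>0$ and $p_0$ with the following property. For every prime $p>p_0$, every $\alpha>0$ and every $m\ge1$, the $(\alpha,\beta,\tau)$-additive sources of entropy rate $\delta$ in $\Z_p$ have an explicit, efficient $\eps$-extractor with $m$ output bits, where
\[
\eps=\bigl(3\alpha+p^{-\Omega_{\beta,\delta}(1)}\bigr)\,2^{m/2}\log p .
\]
\end{THM}

What we prove is somewhat stronger. Identify $\Z_p$ with $\{0,\dots,p-1\}$ and $\{0,1\}^m$ with $\{0,\dots,2^m-1\}$.

\begin{THM}\label{THM:main}
Let $0<\gamma\le1$, let $k$ be the least power of two with $k\ge2/\gamma$, and let $c=30^{-k}/3$. For all primes $p>p_0(\gamma)$, all $\alpha>0$ and all $m\ge1$, the map
\[
\ext(x)=\left\lfloor 2^m\cdot\frac{x^k\bmod p}{p}\right\rfloor
\]
is an $\eps$-extractor for the sets $X\subseteq\Z_p$ with $|\Sym_{1-\alpha}(X)|\ge p^\gamma$, where $\eps=\alpha\ln p+2^{m/2}p^{-c}$.
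\end{THM}

There is no hypothesis on $|X+X|$, and there is no auxiliary prime to find. Moreover, $\alpha$ is no longer multiplied by $2^{m/2}$. For example, when $\alpha=1/\log^2p$ we obtain $\Omega(\log p)$ bits with error $o(1)$, whereas Theorem~\ref{THM:bglz} gives $O(\log\log p)$ bits.

The applications in \cite{BGLZ} inherit this improvement. The notation is defined in Section~\ref{sec:defn}.

\begin{COR}[GAP sources]\label{cor:gap}
Let $0<\delta\le1$ and $\gamma=\delta/10$. On every proper $(d,\ell)$-GAP of entropy rate $\delta$, the extractor of Theorem~\ref{THM:main} has error at most $d\ell^{-0.9}\ln p+2^{m/2}p^{-c}$.
\end{COR}

\begin{COR}[Bohr sources]\label{cor:bohr}
Let $0<\kappa,\rho<1$ and $\gamma=1/2$. Suppose that $p\ge(\kappa\rho)^{-2|\Gamma|}$ and $|\Bo(\Gamma,(1-\kappa)\rho)|\ge(1-\alpha)|\Bo(\Gamma,\rho)|$. On $\Bo(\Gamma,\rho)$, the extractor of Theorem~\ref{THM:main} has error at most $\alpha\ln p+2^{m/2}p^{-c}$.
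\end{COR}

The paper \cite{BGLZ} also contains separate results over $\Z_p^n$, which we do not treat here.

\subsection{Techniques and Proof Overview}

\paragraph{Step 1: Adding a Poisson walk.}
A step by an element of $\Sym_{1-\alpha}(X)$ moves $X$ by at most $\alpha$ in statistical distance, so we can afford $\ln p$ steps. We add to $X$ independent walks $Y_1,\dots,Y_k$, each with a Poisson number of steps of mean $(\ln p)/k$. Weyl differencing reduces the theorem to bounding the Fourier coefficients of a product $Z_1\cdots Z_k$, where $Z_i$ is the difference of two copies of $Y_i$.

\paragraph{Step 2: Merging factors.}
For an arbitrary distribution, one only knows that a small fraction of the differences of frequencies with large Fourier coefficients again have large coefficients. This is why the Balog--Szemer\'edi--Gowers theorem usually enters. For our $Z_i$, \emph{every} sum or difference of two such frequencies does, and the same is true of sums and products of independent $Z_i$. Hence we may work with two individual frequencies $u,v$ of our choice. If the product has a large Fourier coefficient, we choose $u,v$ so that two factors can be replaced by one factor with twice the min-entropy, while the coefficient stays large. Repeating this leaves two factors of nearly full entropy, and their product cannot have a large coefficient.

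\subsection{Organization}
Section~\ref{sec:defn} fixes notation, proves two standard lemmas, and introduces the correlation inequality. Section~\ref{sec:zp} proves the theorems and the corollaries.

\section{Definitions}\label{sec:defn}
Throughout, $p$ is an odd prime and $e_p(x)=e^{2\pi ix/p}$.

\subsection{Probability Distributions}
Random variables take values in $\Z_p$ unless stated otherwise. We write $Z'$ for a copy of $Z$ that is independent of everything else. We call $Z$ \emph{symmetric} if $Z$ and $-Z$ have the same distribution.

\subsection{Additive Combinatorics}
These two notions are needed only for the corollaries. A \emph{$(d,\ell)$-GAP} is a set $\{b_0+\sum_{i=1}^d n_ib_i: 0\le n_i<\ell\}$, with fixed $b_i\in\Z_p$ and integers $n_i$. It is \emph{proper} if it has $\ell^d$ elements. For $\Gamma\subseteq\Z_p$, the \emph{Bohr set} $\Bo(\Gamma,\rho)$ consists of those $x$ for which $\xi x/p$ is at distance less than $\rho$ from an integer for all $\xi\in\Gamma$.

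\subsection{Characters}
Put $\ph_Z(t)=\E\,e_p(tZ)$ and $\bias(Z)=\ph_Z(1)$. Fourier inversion reads $\Pr[Z=z]=\frac1p\sum_t\ph_Z(t)e_p(-tz)$. For independent $Z$ and $W$,
\[
\bias(ZW)=\E\,\ph_Z(W)=\E\,\ph_W(Z).
\]
The next two lemmas are standard. The first is a crude form of the XOR lemma in \cite{Rao}.

\begin{lem}\label{lem:xor}
Let $\sigma(v)=\lfloor2^mv/p\rfloor$. If $|\ph_V(t)|\le\eps$ for all $t\ne0$, then
\[
\Delta(\sigma(V),U_m)\le2^{m/2}(\eps\ln p+1/p)^{1/2}.
\]
\end{lem}
\begin{proof}
Each fiber $I$ of $\sigma$ is an interval whose size is within $1$ of $p/2^m$. For $0<|t|<p/2$, summing a geometric series gives $|\sum_{v\in I}e_p(-tv)|\le p/(2|t|)$. By inversion,
\[
\bigl|\Pr[V\in I]-2^{-m}\bigr|\le\frac1p+\eps\sum_{0<t<p/2}\frac1t\le\frac1p+\eps\ln p .
\]
So the distance is at most $2^m(\eps\ln p+1/p)$. As it is also at most $1$, we may take the square root of this bound.
\end{proof}

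\begin{lem}[Weyl differencing]\label{lem:weyl}
Let $Y_1,\dots,Y_k$ be independent, and let $f(y)=ay^k+\cdots$ be a polynomial over $\Z_p$ of degree at most $k$. Then
\[
\bigl|\E\,e_p(f(Y_1+\dots+Y_k))\bigr|^{2^k}\le\bias\Bigl(k!\,a\prod_{i=1}^k(Y_i-Y_i')\Bigr).
\]
\end{lem}
\begin{proof}
For $k=1$ this is an equality. For $k>1$ put $T=Y_1+\dots+Y_{k-1}$. By Cauchy--Schwarz,
\[
\bigl|\E\,e_p(f(T+Y_k))\bigr|^2\le\E_{Y_k,Y_k'}\bigl|\E_T\,e_p\bigl(f(T+Y_k)-f(T+Y_k')\bigr)\bigr|.
\]
The phase on the right is $ka(Y_k-Y_k')T^{k-1}$ plus terms of lower degree in $T$. Raise both sides to the power $2^{k-1}$, and apply convexity and the induction hypothesis.
\end{proof}

\subsection{Tame Random Variables}

\begin{define}
A random variable $Z$ is \emph{tame} if $\ph_Z$ is real and nonnegative and
\begin{equation}\label{eq:tame}
\ph_Z(s+t)\,\ph_Z(s-t)\ge\ph_Z(s)^2\,\ph_Z(t)^2\qquad\text{for all }s,t\in\Z_p .
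\end{equation}
\end{define}

By inversion, a tame $Z$ is symmetric and satisfies
\begin{equation}\label{eq:atom}
\max_z\Pr[Z=z]=\Pr[Z=0]=\frac1p\sum_t\ph_Z(t).
\end{equation}

\begin{lem}\label{lem:tame}
Let $Z$ be tame.
\begin{enumerate}
\item[(a)] For all $s,t$ we have $\ph_Z(s+t)\ge\ph_Z(s)^2\ph_Z(t)^2$.
\item[(b)] For every $V$ and every symmetric $W$, we have $\E[\ph_V(Z)\ph_W(Z)]\ge\E\,\ph_V(Z)\cdot\E\,\ph_W(Z)$. All three expectations are real and nonnegative.
\item[(c)] If $a\in\Z_p$, and $W$ is tame and independent of $Z$, then $aZ$, $Z+W$ and $ZW$ are tame.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $\ph_Z(s-t)\le1$.

For (b), take $V,W,Z$ independent. The three expectations equal $\E\,\ph_Z(V+W)$, $\E\,\ph_Z(V)$ and $\E\,\ph_Z(W)$. By the symmetry of $W$, the AM--GM inequality and \eqref{eq:tame},
\[
\E\,\ph_Z(V+W)=\E\,\frac{\ph_Z(V+W)+\ph_Z(V-W)}2\ge\E[\ph_Z(V)\ph_Z(W)]=\E\,\ph_Z(V)\cdot\E\,\ph_Z(W).
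\]

In (c), the first two cases follow from $\ph_{aZ}(t)=\ph_Z(at)$ and $\ph_{Z+W}=\ph_Z\ph_W$. For the third, note that $\ph_{ZW}(t)=\E\,\ph_W(tZ)\ge0$. Using in turn Cauchy--Schwarz, \eqref{eq:tame} for $W$, and (b) for $sW$ and $tW$,
\begin{align*}
\sqrt{\ph_{ZW}(s+t)\,\ph_{ZW}(s-t)}
&\ge\E\sqrt{\ph_W(sZ+tZ)\,\ph_W(sZ-tZ)}\\
&\ge\E[\ph_W(sZ)\,\ph_W(tZ)]\ \ge\ \ph_{ZW}(s)\,\ph_{ZW}(t).\qedhere
\end{align*}
\end{proof}

\section{Extractors for additive sources in $\Z_p$}\label{sec:zp}

\subsection{An extractor for additive sources}
We first check that Theorem~\ref{THM:main} implies Theorem~\ref{THM:bglz}.

\begin{proof}[Proof of Theorem~\ref{THM:bglz}]
Take any $\tau>0$ and let $\gamma=\min\{\beta\delta,1\}$. An $(\alpha,\beta,\tau)$-additive source of entropy rate $\delta$ has $|\Sym_{1-\alpha}(X)|\ge p^\gamma$, so Theorem~\ref{THM:main} applies. Its error is at most $(3\alpha+p^{-c})2^{m/2}\log p$, and its extractor runs in time polynomial in $m$ and $\log p$.
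\end{proof}

The proof of Theorem~\ref{THM:main} uses the following estimate, which we prove in Section~\ref{sub:product}.

\begin{lem}\label{lem:product}
Let $k\ge2$ be a power of two and let $p\ge2^{15^k}$. If $Z_1,\dots,Z_k$ are independent and tame, and $\Pr[Z_i=0]\le2p^{-2/k}$ for all $i$, then $\bias(Z_1\cdots Z_k)\le p^{-15^{-k}}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $S=\Sym_{1-\alpha}(X)$ and $\lambda=(\ln p)/k$. Let $Y$ be the sum of $N$ independent uniform elements of $S$, where $N$ is a Poisson integer of mean $\lambda$. Take copies $Y_1,\dots,Y_k$ of $Y$, independent of each other and of $X$, and put
\[
\widetilde X=X+Y_1+\dots+Y_k .
\]
For $a\in S$ we have $\Delta(X,X+a)\le\alpha$. By the triangle inequality, any $n$ fixed steps from $S$ move $X$ by at most $n\alpha$. The expected total number of steps is $k\lambda$, so averaging over the walks gives
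\begin{equation}\label{eq:close}
\Delta(X,\widetilde X)\le\alpha\ln p .
\end{equation}

\begin{claim}\label{clm:walk}
The variable $Z=Y-Y'$ is tame, and $\Pr[Z=0]\le2p^{-2/k}$.
\end{claim}
\begin{proof}
Let $h(x)=1-\cos(2\pi x/p)$. Since $\E\,z^N=e^{\lambda(z-1)}$,
\[
\ph_Z(t)=|\ph_Y(t)|^2=\exp\bigl(-2\lambda\,\E_{a\in S}\,h(at)\bigr)>0 .
\]
Now \eqref{eq:tame} follows from
\[
h(x+y)+h(x-y)=2h(x)+2h(y)-2h(x)h(y)\le2h(x)+2h(y).
\]
With probability $e^{-2\lambda}=p^{-2/k}$, neither $Y$ nor $Y'$ takes a step. Otherwise, condition on the numbers of steps and on all steps but one. At most one value of the remaining step gives $Z=0$, and $1/|S|\le p^{-\gamma}\le p^{-2/k}$.
\end{proof}

Fix $t\ne0$ and $x\in\Z_p$, and assume $p\ge2^{15^k}$, so that $k!\,t\neq0$. By Claim~\ref{clm:walk}, Lemma~\ref{lem:product} applies to $Z_1=k!\,t\,(Y_1-Y_1')$ and $Z_i=Y_i-Y_i'$ for $i\ge2$. Lemma~\ref{lem:weyl} with $f(y)=t(x+y)^k$ then gives
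\[
\bigl|\E\,e_p\bigl(t(x+Y_1+\dots+Y_k)^k\bigr)\bigr|\le p^{-30^{-k}}=p^{-3c}.
\]
Averaging over $x\in X$, we see that $V=\widetilde X^k$ has $|\ph_V(t)|\le p^{-3c}$ for all $t\ne0$. By Lemma~\ref{lem:xor}, $\Delta(\ext(\widetilde X),U_m)\le2^{m/2}p^{-c}$ once $p$ is large in terms of $k$. Together with \eqref{eq:close}, this proves the theorem.
\end{proof}

\subsection{Products of tame variables}\label{sub:product}
Lemma~\ref{lem:product} follows by iterating the next lemma, which merges two factors into one.

\begin{lem}\label{lem:merge}
Let $K\ge2$ and $\eta\ge p^{-1/2}$. Let $Z_1,Z_2,W$ be independent and tame, with
\[
\Pr[Z_i=0]\le K\eta\quad(i=1,2),\qquad\bias(Z_1Z_2W)\ge K^{-1}.
\]
Then there is a tame $Z$, independent of $W$, with
\[
\Pr[Z=0]\le K^{15}\eta^2,\qquad\bias(ZW)\ge K^{-15}.
\]
\end{lem}
\begin{proof}
If $\eta\ge K^{-3}$, take $Z=0$. So assume $\eta<K^{-3}$. By Lemma~\ref{lem:tame}(c), $Z_2W$ and $Z_1W$ are tame. Let $G_1=\ph_{Z_2W}$ and $G_2=\ph_{Z_1W}$. Then $0\le G_i\le1$ and $\E\,G_i(Z_i)=\bias(Z_1Z_2W)\ge K^{-1}$. For $i=1,2$ define
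\[
B_i=\{u: G_i(u)\ge K^{-3}\},\qquad
R_i=\{u/v: u,v\in B_i,\ v\ne0\},\qquad
q_i(r)=\Pr[Z_i=rZ_i'].
\]
The set $B_i$ contains $0$. It also contains a nonzero element, since otherwise $\E\,G_i(Z_i)\le K\eta+K^{-3}<K^{-1}$. Hence $0\in R_i$.

\begin{claim}\label{clm:ratio}
If $r\notin R_i$, then $q_i(r)\le K^5\eta^2$.
\end{claim}
\begin{proof}
We estimate $Q=\E\bigl[\mathbf 1_{Z_i=rZ_i'}\,G_i(Z_i)\,G_i(Z_i')\bigr]$ in two ways. Lemma~\ref{lem:tame}(b), with $V$ equal to the constant $t$, gives $\E[e_p(tZ_i)G_i(Z_i)]\ge K^{-1}\ph_{Z_i}(t)\ge0$ for every $t$. Expanding the indicator in characters,
\begin{align*}
Q&=\frac1p\sum_t\E[e_p(tZ_i)G_i(Z_i)]\cdot\E[e_p(-rtZ_i)G_i(Z_i)]\\
&\ge\frac{K^{-2}}p\sum_t\ph_{Z_i}(t)\,\ph_{Z_i}(-rt)=K^{-2}q_i(r).
\end{align*}
On the other hand, suppose $Z_i=rZ_i'$. As $r\notin R_i$, either $Z_i=Z_i'=0$ or one of $Z_i,Z_i'$ lies outside $B_i$. Thus $Q\le K^2\eta^2+K^{-3}q_i(r)$. The claim follows because $K^{-2}-K^{-3}\ge K^{-3}$.
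\end{proof}

If $Z_1'\ne0$, exactly one $r$ satisfies $Z_1=rZ_1'$. So the average of $q_1(r)$ over $r\in\Z_p$ is at most $K^2\eta^2+1/p\le K^5\eta^2$. We may therefore let $r$ be the \emph{least} integer in $\{1,\dots,p\}$ such that
\[
\min\{q_1(r),q_2(r)\}\le K^5\eta^2 .
\]
Exchanging the two indices if necessary, assume $q_2(r)\le K^5\eta^2$. We have $r-1\in R_1$: for $r=1$ because $0\in R_1$, and for $r>1$ by minimality and Claim~\ref{clm:ratio}. Write $r-1=u/v$ with $u,v\in B_1$ and $v\ne0$, and set
\[
Z=vZ_2-(u+v)Z_2'=v\,(Z_2-rZ_2').
\]
Then $Z$ is tame and $\Pr[Z=0]=q_2(r)\le K^5\eta^2$. Finally, apply Lemma~\ref{lem:tame}(b) to the tame variable $W$, and then Lemma~\ref{lem:tame}(a) to the tame variable $Z_2W$:
\[
\bias(ZW)=\E\bigl[\ph_{vZ_2}(W)\,\ph_{(u+v)Z_2}(W)\bigr]\ge G_1(v)\,G_1(u+v)\ge G_1(u)^2G_1(v)^3\ge K^{-15}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
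Suppose the bound fails. We maintain a number $K\ge2$ and a list of independent tame variables, with weights that sum to $2$, such that
\begin{itemize}
\item a variable of weight $w$ equals $0$ with probability at most $Kp^{-w}$, and
\item the product of the variables has bias at least $K^{-1}$.
\end{itemize}
Initially $K=p^{15^{-k}}$ and the list is $Z_1,\dots,Z_k$, each of weight $2/k$.

Given two variables of the same weight $w\le1/2$, apply Lemma~\ref{lem:merge} with $\eta=p^{-w}$ and with $W$ the product of the other variables, which is tame by Lemma~\ref{lem:tame}(c). This replaces the two by one variable of weight $2w$, which we take independent of the others, and replaces $K$ by $K^{15}$.

Since $k$ is a power of two, we can merge in pairs until only two variables $Z,W$ remain, each of weight $1$. This takes $k-2$ merges, so now $K=p^{1/225}$. But by \eqref{eq:atom},
\[
K^{-1}\le\E\,\ph_Z(W)\le\Pr[W=0]\sum_t\ph_Z(t)=p\,\Pr[W=0]\,\Pr[Z=0]\le K^2/p .
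\]
Thus $K\ge p^{1/3}$, a contradiction.
\end{proof}

This completes the proofs of Theorems~\ref{THM:bglz} and~\ref{THM:main}.

\subsection{Application to GAPs and Bohr sets}
It remains to exhibit large symmetry sets. We use the same ones as \cite{BGLZ}.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $X$ be the GAP. By properness, the sums $a=\sum_{i=1}^d n_ib_i$ with $0\le n_i<\ell^{0.1}$ are distinct, so there are at least $|X|^{0.1}\ge p^{\gamma}$ of them. Each satisfies $|X\cap(X+a)|\ge(\ell-\ell^{0.1})^d\ge(1-d\ell^{-0.9})|X|$. Apply Theorem~\ref{THM:main} with $\alpha=d\ell^{-0.9}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bohr}]
Let $X=\Bo(\Gamma,\rho)$. For $a\in\Bo(\Gamma,\kappa\rho)$, the set $X\cap(X+a)$ contains $\Bo(\Gamma,(1-\kappa)\rho)$, so $a\in\Sym_{1-\alpha}(X)$. By \cite[Lemma 4.20]{TV}, $|\Bo(\Gamma,\kappa\rho)|\ge(\kappa\rho)^{|\Gamma|}p$, which is at least $p^{1/2}$. Apply Theorem~\ref{THM:main}.
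\end{proof}

\end{document}
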